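\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{A short proof of optimal spectral testing for stochastic block models with growing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing an \ER\ graph with edge probability $p$ against a symmetric two block model, when $np\to\infty$ and the signal-to-noise ratio is bounded. Banerjee and Ma approximated signed cycles by traces of Chebyshev polynomials of the adjacency matrix, and used them to build a test with the power of the likelihood ratio test. We give a short, self-contained proof in which one second moment estimate handles both hypotheses and both parities, for polynomials of growing degree. The proof also shows that their main theorem needs a correction. The part on odd polynomials holds as stated. The optimality part, stated for $n^2p^3\to\infty$, is true exactly when $np^2\to\infty$. Subtracting one explicit multiple of the signed count of two-edge paths makes it true on the whole stated range.
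\end{abstract}

\section{Introduction}

The stochastic block model \cite{HLL} is the standard model of a network with communities, and the first question to ask about it is whether communities are present at all. Give $n$ nodes independent uniform labels $y_i\in\{\pm1\}$. Join two nodes with probability $p_n$ if their labels agree and $q_n$ if they do not, independently given the labels. Let $\PP_1$ be the law of the adjacency matrix $A$, and let $\PP_0$ be the \ER\ law with edge probability $p=(p_n+q_n)/2$. We study the problem
\begin{equation}\label{eq:test}
H_0: A\sim\PP_0\qquad\text{vs.}\qquad H_1: A\sim\PP_1
\end{equation}
under the standing assumptions that $np\to\infty$, that $\limsup p<1$, and that
\[
t_n=\frac{n(p_n-q_n)}{2\sqrt{np(1-p)}}
\]
is bounded. Negative values of $t_n$ cover the case $p_n<q_n$.

Following the work of Mossel, Neeman and Sly \cite{MNS} on bounded degrees, Banerjee \cite{Ban} showed that the two laws are contiguous when $t_n\to t$ with $|t|<1$. The likelihood ratio is then governed by signed cycle counts, and the best asymptotic power at level $\alpha$ is
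\begin{equation}\label{eq:power}
\Phi(-z_\alpha+\sigma),\qquad \sigma^2=\sum_{r\ge3}\frac{t^{2r}}{2r}=\frac12\Big[-\log(1-t^2)-t^2-\frac{t^4}2\Big],
\end{equation}
where $\Phi$ is the standard normal distribution function and $\Phi(z_\alpha)=1-\alpha$.

Banerjee and Ma \cite{BM} replaced the signed cycles by linear spectral statistics (LSSs), which are cheap to compute. Their main result, \cite[Theorem 3.5]{BM}, has two parts. A statistic $L_o$ made of odd Chebyshev polynomials has an explicit nontrivial power whenever $np\to\infty$. A statistic $L_a$ that also uses even polynomials is asserted to attain \eqref{eq:power} whenever $n^2p^3\to\infty$. The proof enumerates several classes of words and sentences, and it needs separate long computations for the null, the alternative, even powers, and the estimation of $p$. This raises two questions.
\begin{itemize}
\item Can one estimate do the work of all these computations?
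\item Is $n^2p^3\to\infty$ the right condition for $L_a$?
\end{itemize}

\subsection{Main contributions}
\begin{enumerate}
\item We prove the approximation of signed cycles by LSSs from one bijection (Lemma \ref{lem:prune}) and one second moment bound (Lemma \ref{lem:bound}). The central limit theorems (CLTs) for traces and the power of the tests follow. No result of \cite{Ban} or \cite{BM} is assumed. The restriction in \cite{BM} to polynomials of degree $o(\sqrt{\log n})$ is not needed.
\item The assertion about $L_a$ cannot be proved as printed, because it is false when $n^{-2/3}\ll p=O(n^{-1/2})$. We find the limit law of $L_a$ on the whole range $n^2p^3\to\infty$. It is the asserted one if and only if $np^2\to\infty$.
\item We show that after one explicit term is subtracted from $L_a$, the asserted limit laws and the optimal power hold on the whole range $n^2p^3\to\infty$. All centering constants are given in closed form.
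\end{enumerate}

\subsection{Related works}
The closest work is \cite{BM}, from which we take the statistics and the plan of comparing them with signed cycles. It builds on the combinatorics of Anderson and Zeitouni \cite{AZ}. An analogous comparison for a spin glass appears in \cite{Ban19}. The survey \cite[Section 4.2]{GM} reports the LSS test with a truncation level that diverges only if $np^2\to\infty$, in agreement with the condition found here. It also describes a non-backtracking test of Banerjee and Ma that is optimal whenever $np\to\infty$. We therefore claim no novelty for the sufficiency of $np^2\to\infty$, or for the existence of an efficient optimal test. CLTs for a fixed test function on sparse graphs are proved in \cite{ST,HLY,ZZ}, on the scale $p^{-1/2}$. The test requires precision $o(1)$.

Our tools have well-known antecedents. Expansion in signed subgraph counts is developed by Janson \cite{Jan94}. Removal of hanging double edges from diagrams is used by Jones and Pesenti \cite{JP}. Chebyshev polynomials are tied to non-backtracking walks in Feldheim and Sodin \cite{FS}, and to matchings on a circle in Kusalik, Mingo and Speicher \cite{KMS}. Encoding a walk by its exceptional steps goes back to F\"uredi and Koml\'os \cite{FK}. Our derivation of \eqref{eq:power} uses the even subgraph expansion of \cite{ALR} and the second moment argument of \cite{Jan95,Ban}. The simplification here comes from decomposing each edge variable first and pruning second. After that only a single walk has to be counted, and the signal is just one more type of edge.

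\subsection{Organization}
Section \ref{sec:notation} fixes notation and Section \ref{sec:results} states the results. Section \ref{sec:outline} outlines the argument and Section \ref{sec:conclusion} concludes. The two combinatorial lemmas are in Appendix \ref{app:comb}, and the remaining proofs are in Appendix \ref{app:proofs}.

\section{Definitions and notation}\label{sec:notation}

Put $\eps=(np(1-p))^{-1/2}$ and $\beta=(1-2p)\eps$. Then $n\eps^2=n\beta^2+4$, so $n^{-1/2}\le\eps$. Let $J$ be the all-ones matrix and $\hat p$ the observed edge density, and set
\[
W=(w_{ij})=\frac{A-p(J-I)}{\sqrt{np(1-p)}},\qquad \hW=\frac{A-\hat p(J-I)}{\sqrt{n\hat p(1-\hat p)}}.
\]
These are $A_{\mathrm{cen1}}$ and $A_{\mathrm{cen2}}$ in \cite{BM}. With all sums over distinct indices, the signed counts of edges, two-edge paths and cycles are
\[
S_1=\sum w_{ij},\qquad S_2=\sum w_{ij}w_{jl},\qquad C_{n,r}=\sum w_{i_1i_2}w_{i_2i_3}\cdots w_{i_ri_1}\quad(r\ge3).
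\]
We write $\Delta=\beta^2S_2$.

To treat both hypotheses at once, let $\theta=0$ under $\PP_0$ and $\theta=t_n$ under $\PP_1$. Under $\PP_0$ we attach labels independent of the graph. For $e=\{i,j\}$ put $y_e=y_iy_j$. In both cases the $w_e$ are independent given $y$, and $\E[w_e\mid y]=\theta y_e/n$.

The Chebyshev polynomials are defined by $P_r(z+z^{-1})=z^r+z^{-r}$. Let $B_{k,r}=\binom{k}{(k-r)/2}$ if $0\le r\le k$ and $k-r$ is even, and $B_{k,r}=0$ otherwise. By the binomial theorem, every $n\times n$ matrix $M$ satisfies
\begin{equation}\label{eq:cheb}
\Tr M^k=nB_{k,0}+\sum_{r\ge1}B_{k,r}\Tr P_r(M).
\end{equation}
This system is unitriangular and preserves parity. Row $r$ of its inverse consists of coefficients of $P_r$, whose absolute values sum to at most $2^r$. We write $\psi_k=B_{k,0}-B_{k,2}$, which is a Catalan number for even $k$ and zero for odd $k$. Note that $\frac k2\psi_k=B_{k,2}$.

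The largest degree considered is $K=K_n\ge3$. We use two growth conditions:
\[
\text{(O)}\quad K=o(\log(np));\qquad\qquad
\text{(E)}\quad n^2p^3\to\infty\ \text{ and }\ K=o(\log(n^2p^3)).
\]
Condition (E) implies (O). The letter $C$ denotes a constant that does not depend on $n$ or on the degree and may change from line to line. All estimates are for large $n$. We write $O_2(x)$ for a random variable of $L^2$ norm $O(x)$, and $(n)_v=n(n-1)\cdots(n-v+1)$.

A family $(R_k)_{k\le K}$ is \emph{negligible} if $a^K\max_k|R_k|\to0$ in probability for every fixed $a>0$. Applying \eqref{eq:cheb} or its inverse to negligible errors gives negligible errors. Under (O), $C^K\eps^\eta$ is negligible for each $\eta>0$. Under (E), so is $C^K\sqrt n\,\eps^3$, because $n\eps^6\asymp(n^2p^3)^{-1}$.

\section{Linear spectral statistics and likelihood ratio tests}\label{sec:results}

\subsection{Joint CLTs for LSSs of power functions}

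Fix $l$, and let $2\le k_1<\dots<k_l\le K$ have the same parity. Define
\[
\Sigma_{ij}=2n\beta^2B_{k_i,2}B_{k_j,2}+\sum_{r\ge3}2rB_{k_i,r}B_{k_j,r}.
\]

\begin{theorem}\label{thm:clt}
Assume {\rm(O)}. The following hold under both $\PP_0$ and $\PP_1$.
\begin{enumerate}[(i)]
\item Let $M=W$ or $M=\hW$. For odd $k\le K$, the differences $\Tr M^k-\sum_{r\ge3}B_{k,r}C_{n,r}$ are negligible. If the $k_i$ are odd, then
\[
\Sigma^{-1/2}\Big(\Tr M^{k_i}-\sum_{r\ge3}B_{k_i,r}\theta^r\Big)_{i\le l}\dto N_l(0,I).
\]
\item Let the $k_i$ be even, and suppose that $l=1$ or $\liminf p>0$. If $k_1=2$, suppose also that $p$ stays away from $1/2$. Then $\Sigma^{-1/2}(\Tr W^{k_i}-\E\Tr W^{k_i})_{i\le l}\dto N_l(0,I)$.
\end{enumerate}
\end{theorem}

This corresponds to \cite[Theorems 3.1 and 3.2]{BM}. In (ii), the first term of $\Sigma$ dominates when $Kp\to0$, which gives the sparse normalization used there. One cannot put $\hW$ in (ii), since $\Tr\hW^2=n-1$.

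\subsection{Approximation of signed cycles by LSSs}

Define
\[
\gamma_4=n\beta^2-1,\quad \gamma_6=1+n\beta^4,\quad \gamma_8=1+6n\beta^4,\quad \gamma_k=1+\tfrac k2n\beta^4\ \ (k\ge10\text{ even}).
\]

\begin{theorem}\label{thm:approx}
Let $M=W$ or $M=\hW$. The following hold under both $\PP_0$ and $\PP_1$.
\begin{enumerate}[(i)]
\item Under {\rm(O)}, the differences $\Tr P_k(M)-C_{n,k}$ are negligible for odd $3\le k\le K$.
\item Under {\rm(E)}, the differences $\Tr P_k(M)-C_{n,k}-\gamma_k-2\Delta\one_{k=4}$ are negligible for even $4\le k\le K$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 3.4(i)]{BM}. Part (ii) corrects the last assertion of \cite[Theorem 3.4(ii)]{BM}, in which $\Delta$ is absent.

\begin{remark}
The term $\Delta$ can be checked by hand. Let $D_i=\sum_jw_{ij}^2$. Listing the closed walks of length four gives
\[
\Tr P_4(W)=C_{n,4}+2\sum_i(D_i-1)^2-\sum_{i\ne j}w_{ij}^4 .
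\]
Since $w_{ij}^2=1/n+\beta w_{ij}$ for $i\neq j$, the right side is $C_{n,4}+2\Delta$ plus an affine function of $S_1$. Under $\PP_0$ these three terms are uncorrelated, and $2\Delta$ has variance $8\beta^4(n)_3/n^2$. This is asymptotic to $8/(np^2)$ when $p\to0$. The term is lost in the proof of \cite[Theorem 3.3]{BM}, where the contribution of Wigner words is taken to be asymptotically an affine function of $\Tr W^2$.
\end{remark}

\subsection{Likelihood ratio tests}

Suppose that $t_n\to t$ with $0<|t|<1$. The statistics of \cite{BM} are
\[
L_a=\sum_{r=3}^K\frac{t^r}{2r}\Tr P_r(\hW),\qquad L_o=\sum_{\substack{3\le r\le K\\ r\text{ odd}}}\frac{t^r}{2r}\Tr P_r(\hW).
\]
Let $\sigma^2$ be as in \eqref{eq:power}, and put
\[
\sigma_1^2=\sum_{\substack{r\ge3\\ r\text{ odd}}}\frac{t^{2r}}{2r}=\frac14\log\frac{1+t^2}{1-t^2}-\frac{t^2}2,\qquad
\mu_n=\sum_{\substack{4\le r\le K\\ r\text{ even}}}\frac{t^r\gamma_r}{2r},\qquad
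v_n=\sigma^2+\frac{t^8}8n\beta^4 .
\]
The next result is our main theorem.

\begin{theorem}\label{thm:main}
Let $K\to\infty$. The following limits hold under $\PP_\delta$, for $\delta=0,1$.
\begin{enumerate}[(i)]
\item Under {\rm(O)}, $L_o\dto N(\delta\sigma_1^2,\sigma_1^2)$. The level $\alpha$ test that rejects for large $L_o$ has asymptotic power $\Phi(-z_\alpha+\sigma_1)$.
\item Under {\rm(E)}, $L_a-\frac{t^4}4\Delta-\mu_n\dto N(\delta\sigma^2,\sigma^2)$. The level $\alpha$ test that rejects for large values of this statistic has asymptotic power \eqref{eq:power}, and no level $\alpha$ test does better.
\item Under {\rm(E)}, $(L_a-\mu_n-\delta\sigma^2)/\sqrt{v_n}\dto N(0,1)$. Consequently, a deterministic shift of $L_a$ converges to $N(\delta\sigma^2,\sigma^2)$ if and only if $np^2\to\infty$. In that case $L_a$ itself attains \eqref{eq:power}, and $\mu_n$ may be replaced by
\[
\mu_{n,p}(t)=\frac{t^4}8\Big(\frac{(1-2p)^2}{p(1-p)}-2\Big)-\frac14\log(1-t^2)-\frac{t^2}4 .
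\]
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 3.5(ii)]{BM}. Part (iii) proves \cite[Theorem 3.5(i)]{BM} wherever it is true, and part (ii) repairs it elsewhere. For example, $p=n^{-3/5}$ satisfies $n^2p^3\to\infty$, but then $v_n\to\infty$ and the power of the uncorrected test tends to $\alpha$.

The correction uses only $p$ and $t$, which the centering of $L_a$ already requires. It costs $O(n^2)$ operations, since $S_2=\sum_i(\sum_jw_{ij})^2-\sum_{i,j}w_{ij}^2$. All the tests thus run in time $O(n^3\log n)$.

\section{Outline of proofs}\label{sec:outline}

An entry of $W$ takes two values, so each of its powers is an affine function of it. This splits every edge of a closed walk into a constant, a signal and a centered noise, and writes $\Tr W^k$ as a sum of diagrams.

A leaf attached by a constant double edge has almost no effect on a diagram. There are $B_{k,r}$ ways to lengthen a diagram from $r$ to $k$ steps by adding such leaves. Comparison with \eqref{eq:cheb} shows that $\Tr P_k(W)$ is essentially the sum over diagrams that have none.

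In such a diagram every branching has to be paid for by a factor $\eps$ or $n^{-1/2}$. This makes the diagrams easy to count and leaves only cycles and a few paths. Finally, replacing $p$ by $\hat p$ has a noticeable effect only on $\Tr P_2$, which the tests do not use.

\section{Conclusion}\label{sec:conclusion}

Odd Chebyshev traces reproduce signed cycles whenever $np\to\infty$. Even traces do so up to constants when $np^2\to\infty$, and up to constants and the single term $\Delta$ when $n^2p^3\to\infty$. For smaller $p$, more tree diagrams survive in the even traces. We have not revisited the adaptive tests or the multi-block alternatives of \cite[Section 4]{BM}.

\appendix

\section{Preliminary combinatorics results}\label{app:comb}

We assume (O) throughout the appendices, and work under either hypothesis. For a graph $G$, let $\chi(G)=|V(G)|-|E(G)|$. Its cycle rank $g(G)$ is the number of components minus $\chi(G)$.

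\subsection{Diagrams}

The two values of $w_e$ are $(1-p)\eps$ and $-p\eps$. Hence $w_e^m=a_m+b_mw_e$, where $a_m=\E_0w_e^m$ and $b_m=\eps^{m-1}[(1-p)^m-(-p)^m]$. In particular,
\begin{equation}\label{eq:ab}
a_1=0,\quad a_2=\frac1n,\quad b_1=1,\quad b_2=\beta,\qquad |a_m|\le\frac{\eps^{m-2}}n,\quad |b_m|\le\eps^{m-1}.
\end{equation}
Let $\xi_e=w_e-\theta y_e/n$. Given $y$, these variables are independent and centered, and the variance of $\xi_e$ is a function of $y_e$ bounded by $C/n$. We have
\begin{equation}\label{eq:split}
w_e^m=a_m+b_m\theta y_e/n+b_m\xi_e .
\end{equation}

A \emph{shape} of length $k$ is a closed walk with $k$ steps and no loops, with a specified starting point, taken up to renaming of the vertices. Let $G=(V,E)$ be its graph, and let $m_e$ be the number of steps along $e$ in either direction. A \emph{diagram} $\Gamma$ is a shape in which each edge is declared \emph{plain}, \emph{signal} or \emph{noise}. Plain edges must have $m_e\ge2$.

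Given an injection $\phi:V\to\{1,\dots,n\}$, assign to an edge $e$ the first, second or third term of \eqref{eq:split} according to its type, evaluated at $\phi(e)$ with $m=m_e$. The \emph{value} $X_\Gamma$ is the sum over $\phi$ of the product of these terms. Then, exactly,
\begin{equation}\label{eq:diag}
\Tr W^k=\sum_{\Gamma\text{ of length }k}X_\Gamma .
\end{equation}

\subsection{Pruning}

Call a leaf \emph{idle} if its edge is plain and has multiplicity two. A diagram with at least one edge and no idle leaf is \emph{reduced}. An idle leaf is visited by two cyclically consecutive steps. Delete it together with these steps, and repeat for as long as possible.

If $\Gamma$ is a tree of plain double edges, all steps are deleted. There are $\psi_k$ such diagrams of length $k$, one for each Dyck path. Otherwise the process removes exactly the pendant trees of plain double edges. The surviving steps, in their original order, form a reduced diagram, the \emph{core} of $\Gamma$.

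\begin{lemma}\label{lem:prune}
A reduced diagram $\Gamma_0$ of length $r$ is the core of exactly $B_{k,r}$ diagrams of length $k$. Each of them has value $X_{\Gamma_0}$ times a deterministic factor $1+O(k^2/n)$.
\end{lemma}

\begin{proof}
Arrange the $k$ steps on a circle. Put a closing bracket at each of the $(k-r)/2$ deleted steps that return from a leaf, and an opening bracket at every other step. Cyclic matching of brackets pairs the steps that were deleted together, and leaves the steps of the core unmatched.

Conversely, put closing brackets at any $(k-r)/2$ positions and opening brackets elsewhere. Exactly $r$ opening brackets remain unmatched. Place the steps of $\Gamma_0$ there in order, and read each matched pair as a trip along a new plain edge to a new vertex and back. These two constructions are mutually inverse, which gives the count.

Finally, an idle leaf carries the weight $a_2=1/n$ and has $n-O(k)$ possible images.
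\end{proof}

\subsection{The second moment bound}

For a diagram $\Gamma$, let $F$ be the set of noise edges, and let $T$ be the set of vertices that meet an odd number of signal edges. Let $H$ be the subgraph of $G$ with edge set $F$ and vertex set $V(F)\cup T$. Let $c$ be its number of components, and write $g=g(G)$. Define
\[
j=\sum_{e\text{ plain}}(m_e-2)+\sum_{e\text{ not plain}}(m_e-1),\qquad s=2g-g(H)+c .
\]
Since $g(H)\le g$, we have $s\ge g+c$. Also $s=2g$ if $c=0$. It follows that
\begin{equation}\label{eq:s}
g\ge1\ \Longrightarrow\ s\ge2,\qquad g\ge2\ \Longrightarrow\ s\ge3 .
\end{equation}
If $G$ is a tree, then $s=c$, and $c=0$ only if every edge is plain.

\begin{lemma}\label{lem:bound}
Fix integers $s_0,j_0\ge0$. For $r\le K$, the reduced diagrams of length $r$ with $s\ge s_0$ and $j\ge j_0$ satisfy
\[
\sum_\Gamma\|X_\Gamma\|_2\le C^r\,n^{1-s_0/2}\,\eps^{j_0}.
\]
\end{lemma}

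\begin{proof}
\emph{One diagram.} By \eqref{eq:ab},
\[
X_\Gamma=\kappa\sum_\phi\ \prod_{x\in T}y_{\phi(x)}\prod_{e\in F}\xi_{\phi(e)},\qquad |\kappa|\le C^r\eps^jn^{-(|E|-|F|)}.
\]
The terms indexed by $\phi$ and $\phi'$ are orthogonal unless $\phi(H)=\phi'(H)$. Indeed, if $\phi(F)\ne\phi'(F)$, their product has conditional mean zero given $y$. If $\phi(F)=\phi'(F)$ but the isolated vertices of $H$ have different image sets, the conditional mean contains some label to the first power and does not otherwise depend on it.

At most $n^{|V|}\cdot|\Aut H|\,n^{|V|-|V(H)|}$ pairs remain, and each contributes at most $(C/n)^{|F|}$. Since $\chi(G)-\chi(H)/2=1-s/2$, we get
\begin{equation}\label{eq:one}
\|X_\Gamma\|_2\le C^r|\Aut H|^{1/2}\,n^{1-s/2}\eps^j .
\end{equation}

\emph{Branching.} The edge at a leaf has even multiplicity, so in a reduced diagram it contributes at least one to $j$. Two leaves share an edge only if $G$ is a single edge. Hence $G$ has at most $j+1$ leaves, and
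\[
b:=\sum_{x\in V}(\deg x-2)_+=2g-2+\#\{\text{leaves}\}\le2g+j .
\]
An automorphism of $H$ is determined by the image of one vertex in each component, together with a permutation of the edges at each vertex. Therefore
\begin{equation}\label{eq:aut}
|\Aut H|\le r^c\prod_{x\in V}(\deg x)!\le 2^rr^{c+b}\le2^rr^{2s+j}.
\end{equation}

\emph{The number of diagrams.} Order the edges at each vertex by their first traversal. For each step, record whether it goes to a new vertex, repeats the first edge at the current vertex, repeats the second one, or does none of these. In the last case record also its endpoint, for which there are at most $r$ choices. This record determines the shape.

A step of the last kind is either one of the $g$ first traversals that lead to an old vertex, or it follows an edge that is third or later at one of its ends. There are at most $b$ such edges, and together they carry at most $2b+j$ steps. So at most $g+2b+j\le5s+3j$ endpoints are recorded. Including the edge types, there are at most $12^rr^{5s+3j}$ reduced diagrams with given $s$ and $j$.

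By \eqref{eq:one} and \eqref{eq:aut}, their norms sum to at most $C^rn\,(r^6n^{-1/2})^s(r^6\eps)^j$. Both ratios tend to zero under (O). Summing the two geometric series and absorbing $r^{6(s_0+j_0)}$ into $C^r$ completes the proof.
\end{proof}

\section{Proofs of main results}\label{app:proofs}

\subsection{Normality of the signed counts}

For cycles the following fact is essentially \cite[Proposition 4.1]{Ban}. We give a direct proof that includes the two path counts.

\begin{proposition}\label{prop:normal}
Let $Y_1=S_1/\sqrt{2n}$, $Y_2=S_2/\sqrt{2n}$ and $Y_r=(C_{n,r}-\theta^r)/\sqrt{2r}$ for $r\ge3$. For any deterministic unit vectors $u=u(n)\in\mathbb R^K$, the sum $\sum_ru_rY_r$ converges to $N(0,1)$ in distribution and in all moments.
\end{proposition}

\begin{proof}
Fix $\nu$, and consider a product of $\nu$ factors, each equal to $n^{-1/2}S_1$, $n^{-1/2}S_2$ or some $C_{n,r}$ with $r\le K$. Expand it as a sum over $\nu$-tuples of labelled paths and cycles. Group the tuples into \emph{patterns} according to which vertices coincide.

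Suppose that a pattern has union graph $U$, edge multiplicities $m_e$, and $\tau$ path factors. It contributes $n^{-\tau/2}(n)_{|V(U)|}\E\prod_ew_e^{m_e}$ to the expectation. Up to a factor $1+O(K^2/n)$, this is a product over the components of $U$. By \eqref{eq:ab}, a component $U'$ with $\tau'$ path factors contributes at most
\[
C^Kn^{\chi(U')-\tau'/2}\,\eps^{\sum_{e\in U'}(m_e-2)_+}.
\]
On a tree the signs $y_e$ are independent, so the $w_e$ are independent and centered. A tree component thus contributes zero unless each of its edges is used at least twice, which forces $\tau'\ge2$. Every other component has $\chi(U')\le0$. Hence each component contributes $O(C^K)$, and in fact $O(C^K\eps)$ unless it is one of the following:
\begin{itemize}
\item a cycle of length $r$ used once, contributing $\theta^r$;
\item a cycle of length $r$ used twice, in one of $2r$ alignments, each contributing $1+(\beta\theta)^r$;
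\item a path used twice, in one of two alignments, each contributing $1$.
\end{itemize}

To count patterns, suppose that $U$ has cycle rank $g$. If two members $Q,Q'$ of the tuple meet, their intersection is either a whole cycle or a disjoint union of paths, possibly single vertices. In the second case the number of paths is $\chi(Q)+\chi(Q')-\chi(Q\cup Q')\le g+1$. Each piece is specified by its starting points in $Q$ and $Q'$, its size and its direction. So there are at most $(3K^3)^{\nu^2(g+1)}$ patterns of cycle rank $g$. Each contributes at most $C^Kn^{\nu-g}$, so those with $g>\nu$ contribute $O(C^K/n)$ in total. The number of patterns with $g\le\nu$ is polynomial in $K$.

Up to $O(C^K\eps)$, we may therefore keep only patterns made of the three listed components, and drop the terms $(\beta\theta)^r$. What remains is Wick's formula for independent variables with laws $N(0,2)$, $N(0,2)$ and $N(\theta^r,2r)$, $r\geq 3$. By multilinearity, the $\nu$th moment of $\sum u_rY_r$ differs from that of $N(0,1)$ by $O(C^K\eps)\to0$.
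\end{proof}

\subsection{Proof of Theorem \ref{thm:approx} for $W$}

\textbf{Step 1: reduction to reduced diagrams.}
Let $Z_r$ be the sum of the values of all reduced diagrams of length $r$. Each of them has $s+j\ge2$. For $g\ge1$ this follows from \eqref{eq:s}. A reduced tree has $j\ge1$, and if $s=0$ it is plain and has $j\ge2$. By Lemma \ref{lem:bound}, the norms of these diagrams sum to at most $C^rn\eps^2$. Now \eqref{eq:diag} and Lemma \ref{lem:prune} give
\begin{equation}\label{eq:trace}
\Tr W^k=\psi_k\Big[n-\binom{k/2+1}2\Big]+\sum_rB_{k,r}Z_r+O_2(C^k\eps^2).
\end{equation}
The first term comes from the $\psi_k$ fully pruned trees, each of value $(n)_{k/2+1}n^{-k/2}$. A closed walk of odd length has $g\ge1$, so we also obtain
\begin{equation}\label{eq:crude}
\Tr W^k=O_2(C^k)\quad(k\text{ odd}),\qquad \Tr W^k=n\psi_k+O_2(C^kn\eps^2)\quad(k\text{ even}).
\end{equation}

For $k=2h$ we have $\binom{h+1}2\psi_k=\frac h2\binom{2h}h=\sum_r\frac r2B_{k,r}$. The last equality follows by telescoping $i\binom{2h}{h+i}=h\binom{2h-1}{h+i-1}-h\binom{2h-1}{h+i}$. Also $n\psi_k=nB_{k,0}-nB_{k,2}$. Comparing \eqref{eq:trace} with \eqref{eq:cheb} and inverting, we find
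\begin{equation}\label{eq:Z}
\Tr P_k(W)=Z_k-\tfrac k2\one_{k\text{ even}}+O_2(C^k\eps^2),\qquad 3\le k\le K .
\end{equation}
It remains to list the diagrams in $Z_k$ that are not small by Lemma \ref{lem:bound}.

\medskip\noindent
\textbf{Step 2: diagrams containing a cycle.}
By \eqref{eq:s}, those with $g\ge2$, and those with $g=1$ and $j\ge1$, contribute $O_2(C^k\eps)$. If $g=1$ and $j=0$, there are no leaves, so $G$ is a cycle. The multiplicities along a cycle have the same parity. This leaves two possibilities.

If every edge is traversed once, the sum over the edge types is exactly $C_{n,k}$. For odd $k$ there are no other diagrams, so
\begin{equation}\label{eq:odd}
\Tr P_k(W)=C_{n,k}+O_2(C^k\eps)\qquad(k\text{ odd}).
\end{equation}

Otherwise every edge is plain and double, and $k\ge6$ is even. The walk either goes around twice, which gives one shape, or it is a cyclic shift of the walk that goes around once and returns the way it came. The $k$ shifts are identified in pairs by reflection, which gives $k/2$ shapes. These diagrams contribute $1+k/2+O(k^3/n)$.

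\medskip\noindent
\textbf{Step 3: trees with an edge that is not plain.}
Here $k\geq4$ and all multiplicities are even, and $s=c\ge1$. Diagrams with $j\ge3$ contribute $O_2(C^k\sqrt n\,\eps^3)$. If $j\le2$, all edges are double, at most two are not plain, and no leaf edge is plain. So $G$ is a path whose two end edges are the only ones that are not plain.

If these edges are disjoint, then $c\ge2$ and $j=2$, and the contribution is $O_2(C^k\eps^2)$. If they are adjacent, then $k=4$. There are two shapes, $12131$ and $12321$, and summing over the types gives $2\beta^2S_2=2\Delta$.

\medskip\noindent
\textbf{Step 4: plain trees.}
These have deterministic values, and $j$ is even. Those with $j\ge6$ contribute a number $\rho_k=O(C^kn\eps^6)$. Each leaf edge contributes at least two to $j$. So a tree with $j\le4$ is a single edge of multiplicity four or six, or a path whose end edges have multiplicity four and whose other edges are double.

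From $w_e^2=1/n+\beta w_e$ we get $a_4=\beta^2/n+n^{-2}$ and $a_6=\beta^4/n+O(\eps^2/n^2)$. The resulting contributions are listed below, with the values correct up to $O(k^2\eps^2)$.
\[
\begin{array}{l|c|c|c}
\text{tree}&k&\text{number of shapes}&\text{value of each}\\\hline
\text{one edge}&4&1&n\beta^2+1\\
\text{one edge}&6&1&n\beta^4\\
\text{path with two edges}&8&6&n\beta^4\\
\text{longer path}&\ge10&k/2&n\beta^4
\end{array}
\]
For $k=8$, the walk starts at the middle vertex or at a leaf, and makes its four trips in one of $\binom42$ orders. For $k\ge10$, it is one of the $k$ cyclic shifts of a unique tour. In both cases the reflection of the path halves the count.

Inserting Steps 2--4 into \eqref{eq:Z} gives
\begin{equation}\label{eq:even}
\Tr P_k(W)=C_{n,k}+2\Delta\one_{k=4}+\gamma_k+\rho_k+O_2\big(C^k(\eps+\sqrt n\,\eps^3)\big)\qquad(k\ge4\text{ even}).
\end{equation}
The error in \eqref{eq:odd} is negligible under (O). The error in \eqref{eq:even} and the term $\rho_k$ are negligible under (E). \qed

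\subsection{Proof of Theorem \ref{thm:approx} for $\hW$}

Write $\hW=\lambda(W-R)$, where
\[
R=\frac{S_1}{n(n-1)}(J-I),\qquad \lambda^2=\frac{p(1-p)}{\hat p(1-\hat p)} .
\]
Proposition \ref{prop:normal} gives $S_1=O_P(\sqrt n)$. Hence the nuclear norm of $R$ is $\|R\|_*=O_P(n^{-1/2})$. Moreover $(\hat p-p)/(p(1-p))=\eps S_1/(n-1)$, so $\lambda^2-1=O_P(\eps n^{-1/2})$.

Condition (O) also holds for $10K$. By \eqref{eq:crude}, the operator norm therefore satisfies $\|W\|^{10K}\le\Tr W^{10K}=O_P(C^Kn)$. Uniformly in $k\le K$,
\[
|\Tr(W-R)^k-\Tr W^k|\le k\,\|R\|_*\,(\|W\|+\|R\|)^{k-1}=O_P(C^Kn^{-2/5}),
\]
which is negligible.

It remains to consider $(\lambda^k-1)\Tr W^k$. We have $\lambda^k-1=\frac k2(\lambda^2-1)+O_P(K^2\eps^2/n)$. For odd $k$ the product is negligible by \eqref{eq:crude}. For even $k$, \eqref{eq:crude} and $\frac k2\psi_k=B_{k,2}$ give
\[
(\lambda^k-1)\Tr W^k=B_{k,2}\,n(\lambda^2-1)+O_P\big(C^K(\eps^2+\sqrt n\,\eps^3)\big),
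\]
and the error is negligible under (E). On inverting \eqref{eq:cheb}, a term proportional to $B_{k,2}$ changes only $\Tr P_2$. So $\Tr P_k(\hW)-\Tr P_k(W)$ is negligible for odd $k$ under (O), and for even $k\ge4$ under (E). \qed

\subsection{Proof of Theorem \ref{thm:clt}}

The first claim follows from Theorem \ref{thm:approx}(i), \eqref{eq:cheb} and $\Tr M=0$. For even powers, use \eqref{eq:even}, the identity $\Tr W^2=n-1+\beta S_1$, and the bound $\Delta=O_2(\sqrt n\,\eps^2)$. Since $\E S_1=0$ and $\E C_{n,r}=\theta^r(n)_r/n^r$, the $i$th centered trace in either part of the theorem equals
\[
B_{k_i,2}\,\beta\sqrt{2n}\,Y_1+\sum_{r\ge3}B_{k_i,r}\sqrt{2r}\,Y_r+\text{remainder}.
\]
The coefficient vectors have Gram matrix $\Sigma$. By Proposition \ref{prop:normal} and the Cram\'er--Wold device, it suffices to show that $\Sigma^{-1/2}$ times the remainder tends to zero in probability.

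The remainder is negligible in (i), and it is $O_2(C^K\sqrt n\,\eps^2)$ in (ii). The latter is negligible if $\liminf p>0$. The $l\times l$ matrix $(B_{k_i,k_j})$ is unitriangular with entries at most $2^K$, so $\|\Sigma^{-1/2}\|\le C^K$. This settles these two cases. In the remaining case, $l=1$ in (ii), we have $\Sigma\ge n\eps^2/C$, so the normalized remainder is $O_2(C^K\eps)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Limit laws.} Under (E), Theorem \ref{thm:approx} gives
\[
L_a-\mu_n=\sum_{r=3}^K\frac{t^r\theta^r}{2r}+\sum_{r=3}^K\frac{t^r}{\sqrt{2r}}\,Y_r+\frac{t^4}4\Delta+o_P(1),\qquad \Delta=\beta^2\sqrt{2n}\,Y_2 .
\]
Under $\PP_\delta$ the first sum tends to $\delta\sigma^2$. The squared coefficients in the second sum add up to $\sigma^2+o(1)$, and the squared coefficient of $Y_2$ is $t^8n\beta^4/8$. Proposition \ref{prop:normal} now yields the limits in (ii) and (iii). The same argument over odd $r$ needs only (O), and yields (i). The stated powers follow from these limits.

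By convergence of types, a shift of $L_a$ can converge to $N(\delta\sigma^2,\sigma^2)$ only if $v_n\to\sigma^2$. Since $n\beta^4=(1-2p)^4/(np^2(1-p)^2)$, this happens exactly when $np^2\to\infty$. In that case
\[
\mu_n=\frac{t^4}8(n\beta^2-2)+\sum_{r\ge4\text{ even}}\frac{t^r}{2r}+o(1)=\mu_{n,p}(t)+o(1).
\]

\medskip\noindent
\textbf{Optimality.} The likelihood ratio is $\Lambda=\E_y\prod_e(1+t_ny_ew_e)$. Expanding and using orthogonality, we get $\E_0\Lambda^2=\sum_Q(t_n^2/n)^{|Q|}$, summed over edge sets $Q$ in which all degrees are even. Each such set is an edge-disjoint union of cycles, and there are at most $n^r/(2r)$ cycles of length $r$. Therefore
\[
\E_0\Lambda^2\le\prod_{r\ge3}\big(1+(t_n^2/n)^r\big)^{n^r/(2r)}\le\exp\Big(\sum_{r\ge3}\frac{t_n^{2r}}{2r}\Big)\to e^{\sigma^2}.
\]
Let $L$ be the statistic in (ii), let $Z\sim N(0,\sigma^2)$, and put $f_a(x)=\min(e^{x-\sigma^2/2},a)$. Since $\E_0[\Lambda f_a(L)]=\E_1f_a(L)$, the limit laws give
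\[
\limsup_n\E_0(\Lambda-f_a(L))^2\le e^{\sigma^2}-2\E f_a(Z+\sigma^2)+\E f_a(Z)^2 .
\]
The right side tends to zero as $a\to\infty$. So under $\PP_0$, $\Lambda$ converges in distribution to $e^{Z-\sigma^2/2}$, and it is uniformly integrable. Put $\eta=e^{\sigma z_\alpha-\sigma^2/2}$. Any test $\varphi$ with $\E_0\varphi\le\alpha$ satisfies
\[
\E_1\varphi\le\eta\alpha+\E_0(\Lambda-\eta)_+\ \to\ \eta\alpha+\E\big(e^{Z-\sigma^2/2}-\eta\big)_+=\Phi(-z_\alpha+\sigma).
\]
This completes the proof. \qed

\end{document}
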